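\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A sharp limit on the shapes that three equal masses can keep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bound motions of three equal masses in the plane by the ratio of the longest mutual distance to the shortest. If this ratio is always below $2$, the motion is one of Lagrange's equilateral solutions. If it is below $2$ from some time on, the motion converges exponentially to a Lagrange solution or ends in triple collision. Such motions have measure zero, and all others return to ratio at least $2$ up to the end of their existence. We also bound the lifetime of the quasi-stable phase by an explicit logarithm of the deviation from the equilateral shape. The results hold for every angular momentum and persist for nearly equal masses. Euler's collinear solution shows that the number $2$ cannot be improved.

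Key words - Celestial mechanics, Three-body problem, Lagrange solutions, Quasi-stability, Lyapunov function
\end{abstract}
\maketitle

\section{Introduction}

Venkatesh and Vikranth \cite{VV} sorted simulated three body systems into long-term stable, quasi-stable and chaotic ones. Their first quasi-stable example is an equilateral triangle of equal masses, which keeps its shape for a while and then loses it. We prove that this loss of shape is a global phenomenon and find how far it must go. We begin with the notions involved.

\subsection{Hierarchy and the side ratio}
A triple is hierarchical when one mutual distance is much smaller than the other two. We measure this by the side ratio
\[
\chi=\frac{r_{\max}}{r_{\min}}\ge 1 ,
\]
and call a configuration \emph{proportionate} if $\chi<2$. Proportionate triangles need not be close to equilateral: their largest angle can be arbitrarily near $180^\circ$. They are never collinear, since three points on a line have $\chi\ge2$. A motion is \emph{bound} if its energy $E$ in the centre of mass frame is negative. Solutions are taken on their maximal collision-free time interval.

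\subsection{The solutions of Lagrange and Euler}
In a Lagrange solution the triangle is equilateral at all times and each side follows a Kepler orbit. We include radial orbits, which begin and end in triple collision. In Euler's solution for equal masses, one body rests at the centre and the other two follow opposite Kepler orbits. These families have $\chi\equiv1$ and $\chi\equiv2$ respectively.

\subsection{Quasi-stability}
A motion that starts close to a Lagrange solution stays proportionate for a long time. One might expect that some such motions then return to the equilateral shape, or settle into an oscillation of moderate size, while remaining proportionate throughout their past and future. Our main result is that none do. For every bound planar motion of three equal masses,
\[
\text{either}\quad \chi\equiv1\qquad\text{or}\qquad \chi\ge2\ \text{ at some time.}
\]
This is Theorem~\ref{rigid}. Theorem~\ref{life} bounds the time spent below $\chi=2$. Theorems~\ref{asym} and~\ref{ae} describe the exceptional motions that stay below it in the future.

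\section{Theory}

\subsection{Three Body Problem}
Gascheau and Routh found the masses for which the circular Lagrange solution is linearly stable \cite{Routh}. Hu, Long and Sun \cite{HLS} proved that for equal masses the essential part of the linearised system is hyperbolic at every eccentricity. Hu and Wu \cite{HW} have recently determined the complete linear stability diagram. These results control an unspecified small neighbourhood of each individual Lagrange orbit.

Global results are strongest when the angular momentum $c$ is zero. Montgomery \cite{M02,M07} proved, for all masses, that every bound solution with $c=0$ other than Lagrange's has a collinear instant, or eclipse. Tsygvintsev bounded the time of the first eclipse \cite{T23,T24}, and Link et al.\ \cite{Link} studied the order of the sides for bodies released from rest. We use one statement from this literature, in Theorem~\ref{asym} only:
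\begin{quote}
(M) A bound solution with $c=0$ which is collision-free on a half-line $[t_1,\infty)$ has infinitely many eclipses there \cite{M02,M07,T24}.
\end{quote}
Since an eclipse has $\chi\ge2$, the case $c=0$ of our results is already known. The new case is $c\ne0$.

For $c\neq0$ there are sufficient conditions for eclipses or for alignments of the velocities \cite{T23,T24}. A recent preprint confines the individual angular momenta of a bounded eclipse-free solution to a box \cite{Box}. Sundman's inequality excludes shapes near the equilateral one when $c^2|E|$ is too large for a Lagrange solution to exist \cite{MB}. To our knowledge, no earlier result classifies the motions in an explicit region of shapes for all angular momenta.

Our proof uses the classical equations for the sides of the triangle \cite{BL}. It also uses the fact that the torque on a side is proportional to the area, which is a standard tool in the work on eclipses. The general plan of deriving rigidity from a modified virial quantity is familiar from dispersive equations \cite{MM}. The new ingredients are the function \eqref{F} and the inequality in Lemma~\ref{pot}.

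\subsection{Equations of motion}
Let $G=1$ and let the total mass be $1$. Denote the positions by $q_k\in\mathbb C$, with indices modulo $3$, and put $z_k=q_{k+1}-q_{k+2}$ and $r_k=|z_k|$. Newton's equations give
\begin{equation}\label{sides}
\ddot z_k=-\frac{z_k}{r_k^3}+m_k\sum_j\frac{z_j}{r_j^3}.
\end{equation}
Until Section~\ref{unequal} all masses are $1/3$. We rescale length and time so that $E=-1/6$. The circular Lagrange solution then has side $1$ and period $2\pi$.

Let $\omega=e^{2\pi i/3}$ and let $\avg{\cdot}$ denote the mean over $k=0,1,2$. Since $\sum z_k=0$, there are unique $a,b\in\mathbb C$ with
\[
z_k=\omega^k(a+\omega^kb).
\]
The area of the triangle is $A=\frac{\sqrt3}{4}\bigl||a|^2-|b|^2\bigr|$. So $|a|\neq|b|$ on any time interval on which the triangle is proportionate. Reflecting the plane if necessary, we assume $|b|<|a|$ there. Then $|b|$ equals the \emph{deviation}
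\begin{equation}\label{dev}
\delta=\Bigl(\tfrac16\bigl(r_0^2+r_1^2+r_2^2-4\sqrt3\,A\bigr)\Bigr)^{1/2},
\end{equation}
which vanishes exactly for equilateral triangles. Equation \eqref{sides} becomes
\begin{equation}\label{ab}
\ddot a=-\avg{r_k^{-3}(a+\omega^kb)},\qquad
\ddot b=-\avg{r_k^{-3}(\omega^{-k}a+b)} .
\end{equation}
The shape is described by $\zeta=b/a$. We write
\[
\rho=|\zeta|<1,\qquad \omega^k\zeta=x_k+iy_k,\qquad
s_k=\frac{r_k}{|a|}=\sqrt{1+\rho^2+2x_k},\qquad V=\avg{s_k^{-1}} .
\]
The integrals of energy and angular momentum are
\begin{equation}\label{integrals}
|\dot a|^2+|\dot b|^2=\frac{2V}{|a|}-1,\qquad 3c=\im(\bar a\dot a+\bar b\dot b).
\end{equation}

\subsection{Proportionate triangles}
All decimals below are exact numbers. We shall use the weight
\[
g(x)=\begin{cases}0,& x\le 1/5,\\[2pt] \dfrac{x^2-0.04}{1-x},&1/5<x<1,\end{cases}
\]
with the convention $g'(1/5)=0$. For $x>1/5$ and $\xi=1-x$ we have
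\begin{equation}\label{g}
g=\frac{0.96}{\xi}-2+\xi,\qquad g'=\frac{0.96}{\xi^2}-1>0 .
\end{equation}

The maps $\zeta\mapsto\omega\zeta$ and $\zeta\mapsto\bar\zeta$ permute the pairs $(x_k,y_k^2)$. For estimates at a single shape we may therefore assume that $\zeta=x+iy$ satisfies
\begin{equation}\label{sector}
x=x_0\ge x_2\ge x_1,\qquad\text{that is,}\qquad 0\le y\le\sqrt3\,x .
\end{equation}

\begin{lemma}\label{shape}
A proportionate triangle has $s_{\max}\ge1$, $s_{\min}^2>1/3$ and $V<3/2$. At most one $x_k$ exceeds $1/5$. For such an index, with $\xi=1-x_k$,
\begin{equation}\label{Y}
y_k^2<\frac19,\qquad y_k^2<\frac{\xi^4}{5.2-2\xi^2},\qquad g'(x_k)\,y_k^2\le\frac1{18}.
\end{equation}
\end{lemma}

\begin{proof}
We have $1\le\avg{s_k^2}<3s_{\min}^2$. This gives the first two claims, and $V<(1+2\sqrt3)/3<3/2$.

Assume \eqref{sector} and $x>1/5$. The condition $s_0^2<4s_1^2$ reads
\[
\frac{4y}{\sqrt3}<\xi^2+y^2 .
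\]
The function $4y/\sqrt3-y^2$ increases on $[0,1]$ and exceeds $0.64>\xi^2$ at $y=1/3$. Hence $y<1/3$, and $x_1\le x_2=(\sqrt3\,y-x)/2<1/5$. Squaring the displayed inequality gives $y^2(16/3-2\xi^2-y^2)<\xi^4$, which yields the second bound in \eqref{Y}. With $\tau=\xi^2$ it follows that $g'y^2\le\tau(0.96-\tau)/(5.2-2\tau)$. This is at most $1/18$, because $18\tau^2-19.28\tau+5.2$ has negative discriminant.
\end{proof}

By \eqref{integrals}, Lemma~\ref{shape} and the Cauchy--Schwarz inequality, every proportionate state satisfies
\begin{equation}\label{size}
|\dot a|^2+|\dot b|^2<\frac3{|a|},\qquad \frac32c^2\le|a|<3 .
\end{equation}

\subsection{A monotone quantity}
Near the equilateral shape $|b|^2$ is a convex function of time, but this fails for flat triangles. We correct its derivative using
\[
M=\bar a\dot b-b\dot{\bar a},\qquad M_k=\re(\omega^kM).
\]
Here $\sqrt3\,M_k$ is the difference of the angular momenta $\im(\bar z_j\dot z_j)$ of the sides $j=k+1$ and $j=k+2$. Define
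\begin{equation}\label{F}
F=\re(\bar b\dot b)+\sum_kg(x_k)\,M_k .
\end{equation}

Write $\dot a/a=u+iw$ and $p_k=\re\bigl(\omega^k(\dot b/a-u\zeta)\bigr)$. Then
\begin{equation}\label{pw}
\dot x_k=p_k+wy_k,\qquad M_k=|a|^2(p_k-wy_k).
\end{equation}
Equations \eqref{ab} give $\dot M=\bar a\ddot b-b\ddot{\bar a}=-(|a|^2-|b|^2)\avg{\omega^{-k}r_k^{-3}}$. Therefore
\[
\dot M_k=\frac{1-\rho^2}{|a|}\,D_k,\qquad D_k=\frac{s_{k+1}^{-3}+s_{k+2}^{-3}-2s_k^{-3}}6 .
\]
They also give $\re(\bar b\ddot b)=-|a|^{-1}\avg{(x_k+\rho^2)s_k^{-3}}$.

The function $F$ is locally Lipschitz in time. When we differentiate it, the product $\dot x_kM_k=|a|^2(p_k^2-w^2y_k^2)$ has no mixed term. By \eqref{integrals} we have $|a|^2w^2\le2V/|a|$. So almost everywhere
\begin{equation}\label{Fdot}
\dot F\ge|\dot b|^2+|a|^2\sum_kg'(x_k)p_k^2+\frac{P(\zeta)}{|a|},
\end{equation}
where $P$ depends on the shape alone:
\[
P=-\avg{\frac{x_k+\rho^2}{s_k^3}}+\sum_k\Bigl[(1-\rho^2)g(x_k)D_k-2Vg'(x_k)y_k^2\Bigr].
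\]

\begin{lemma}\label{pot}
Every proportionate triangle satisfies $P\ge\rho^2/100$.
\end{lemma}

We prove this in the next subsection. Its dynamical consequence is the following.

\begin{proposition}\label{mono}
On a time interval on which the triangle is proportionate, put
\[
\Phi=|\dot b|^2+|a|^2\sum_kg'(x_k)p_k^2+\frac{\rho^2}{100|a|}.
\]
Then $\dot F\ge\Phi$ almost everywhere, and
\begin{equation}\label{main}
|F|\le8|b|\sqrt\Phi,\qquad \Phi\ge|\dot b|^2+\frac{|b|^2}{2700},\qquad \Phi\ge\frac{|F|+F^2}{1000}.
\end{equation}
\end{proposition}

\begin{proof}
The inequality $\dot F\ge\Phi$ follows from \eqref{Fdot} and Lemma~\ref{pot}. The second bound in \eqref{main} follows from $|a|<3$.

If no $x_k$ exceeds $1/5$, the first bound is immediate. Otherwise exactly one does, and we drop its index. From \eqref{g} and \eqref{Y},
\[
\frac{g^2}{g'}=\frac{(x^2-0.04)^2}{2x-x^2-0.04}\le\rho^2,\qquad
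\sqrt3\,g|y|\le\frac{\sqrt3\,x^2\xi}{\sqrt{3.92}}\le\frac34\rho^2 .
\]
Also $|w|\le\sqrt3\,|a|^{-3/2}$ by \eqref{size}. Using \eqref{pw} and the Cauchy--Schwarz inequality,
\[
|F|\le|b|\Bigl(|\dot b|+|a|\sqrt{g'}\,|p|+\tfrac34\rho|a|^{-1/2}\Bigr)\le|b|\sqrt{(2+7.5^2)\Phi}\le8|b|\sqrt\Phi .
\]
Now $|b|<3$ gives $F^2\le576\,\Phi$, and $|b|\le52\sqrt\Phi$ gives $|F|\le416\,\Phi$. Adding these proves the third bound.
\end{proof}

\subsection{Proof of Lemma~\ref{pot}}
\emph{Reduction.} Assume \eqref{sector}. By Lemma~\ref{shape} only the index $0$ can contribute to the sum in $P$. Write $g=g(x)$, $g'=g'(x)$ and
\[
Y=y^2,\qquad \sigma=1-x+\rho^2,\qquad W=s_1^2s_2^2=\sigma^2-3Y .
\]
Thus $s_0^2=\sigma+3x$ and $s_{1,2}^2=\sigma\mp\sqrt3\,y$. Clearly $\sigma\ge3/4$. We also have $\rho^2\le x$, and hence $\sigma\le1$. For $x\le1/5$ this follows from $\rho\le2x$, and for $x>1/5$ from $Y\le\xi^4/3.92\le x\xi$.

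Using $2(x_k+\rho^2)=s_k^2-(1-\rho^2)$ for $k=1,2$, we find
\[
3P=(1-\rho^2)(1+g)\frac{s_1^{-3}+s_2^{-3}}2-(1+4g'Y)B-\frac N{s_0^3},
\]
where
\[
B=\frac{s_1^{-1}+s_2^{-1}}2,\qquad N=x+\rho^2+g(1-\rho^2)+2g'Ys_0^2\ge0 .
\]
By convexity $B\ge\sigma^{-1/2}$. Put $\nu=\sqrt\sigma/s_0$. Since $s_1s_2\le\sigma-3Y/(2\sigma)$,
\[
\frac{s_1^{-3}+s_2^{-3}}2=B\,\frac{2\sigma-s_1s_2}{W}\ge\frac B\sigma\Bigl(1+\frac{9Y}{2W}\Bigr),
\qquad \frac1{s_0^3}\le\frac B\sigma\,\nu^3 .
\]
With $\theta=\nu+1/(1+\nu)$, we have the identities
\begin{gather*}
(1-\rho^2)(1+g)-\sigma(1+4g'Y)=N-3\rho^2-6g'Y(1+\rho^2),\qquad 1-\nu^3=\frac{3\theta x}{s_0^2},\\
\frac N{s_0^2}=\frac{x+g(1-x)}{1+x}+\frac{(1-2g)Y}{(1+x)s_0^2}+2g'Y .
\end{gather*}
Substitution gives $P\ge(B/\sigma)(L-\Lambda Y)$, where
\begin{gather*}
L=\theta x\,\frac{x+g(1-x)}{1+x}-x^2,\qquad
\Lambda=1+2g'(1+\rho^2-\theta x)-J-\kappa(1-2g),\\
J=\frac{3(1-\rho^2)(1+g)}{2W},\qquad \kappa=\frac{\theta x}{(1+x)s_0^2}.
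\end{gather*}
Since $B/\sigma\ge1$, it suffices to prove
\begin{equation}\label{goal}
L-0.01x^2\ge(\Lambda+0.01)\,Y .
\end{equation}

\emph{Preliminary bounds.} We have $1\ge\nu^2\ge1-3x/(1+x)^2\ge1/4$, and $\theta$ increases with $\nu$. This gives the first of the estimates
\begin{equation}\label{theta}
\frac76\le\theta\le\frac32,\qquad \theta\ge\frac43-\frac x4 .
\end{equation}
For the second, $\sigma\ge3/4$ gives $x\ge(\nu^{-2}-1)/4$. Hence $\theta+x/4\ge f(\nu)-1/16$, where
\[
f(\nu)=\nu+\frac1{1+\nu}+\frac1{16\nu^2}.
\]
This function is convex, with $f(0.59)>1.398$ and $-0.005<f'(0.59)<0$. So $f>1.3959>4/3+1/16$ on $(0,1]$.

For $x>1/5$ put $\varepsilon=x-1/2$ and $\sigma_0=1-x+x^2=3/4+\varepsilon^2$. Then
\begin{equation}\label{common}
L=\theta x\Bigl(x-\frac{0.04}{1+x}\Bigr)-x^2,\qquad \xi(1+g)=\sigma_0-0.04,\qquad W=\sigma_0^2-Y(3-2\sigma_0-Y).
\end{equation}
The function $(v-0.04)/v^2$ is convex for $v\ge3/4$. Its tangent line at $3/4$ gives
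\begin{equation}\label{tangent}
\frac{3(\sigma_0-0.04)}{2\sigma_0^2}\ge1.89-2.4\varepsilon^2 .
\end{equation}

\emph{Case 1: $0\le x\le1/5$.} Here $g=g'=0$ and $\nu\ge3/4$. So $\theta\ge1.32$ and $L\ge x^2/10$. Since $W\le1$ and $\rho^2\le0.16$, we have $J\ge1.26$ and $\Lambda\le-0.26$. This proves \eqref{goal}.

\emph{Case 2: $1/5<x\le1/2$.} We show that $(x-0.2)/10$ lies between the two sides of \eqref{goal}. By \eqref{theta} and \eqref{common},
\[
300(1+x)\Bigl(L-0.01x^2-\frac{x-0.2}{10}\Bigr)\ge6-40x+70x^2+22x^3-75x^4 .
\]
With $x=0.3+\eta$ and $|\eta|\le0.2$, the right side equals
\[
0.2865-0.16\eta+49.3\eta^2-68\eta^3-75\eta^4\ \ge\ 0.2865-0.16\eta+32\eta^2>0 .
\]

It remains to bound $(\Lambda+0.01)Y$. Since $\sigma_0\le0.84$ and $Y<1/9$, we have $(3-2\sigma_0-Y)(1-x^2)\ge0.9>\sigma_0^2$. By \eqref{common} this implies $(1-\rho^2)/W\ge(1-x^2)/\sigma_0^2$. Then \eqref{tangent} gives
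\[
J\ge(1+x)(1.89-2.4\varepsilon^2)\ge1.89(1+x)-3.6\varepsilon^2 .
\]
Next, $\theta\ge1.2$, $s_0^2\le1.08(1+x)^2$ and $x/(1+x)^3\ge25/216$, so $\kappa\ge1/8$. Also $g<1/2$ and $2g'Y\le1/9$. As $0.01+1/9<1/8$, we obtain
\[
\Lambda+0.01\le1+\frac g4+2g'\Bigl(1-\frac{4x}3+\frac{5x^2}4\Bigr)-1.89(1+x)+3.6\varepsilon^2=\frac{S(\xi)}{150\,\xi^2},
\]
where, by \eqref{g},
\[
S(\xi)=264-300\xi-272\xi^2+131\xi^3+165\xi^4 .
\]
If $S(\xi)\le0$ we are done. Otherwise, by \eqref{Y}, it is enough that
\[
Q(\xi)=15(0.8-\xi)(5.2-2\xi^2)-\xi^2S(\xi)
\]
be nonnegative. With $\xi=0.6+\eta$ and $|\eta|\le0.2$,
\begin{align*}
Q&=0.5664+5.9376\eta+289.8\eta^2-201.6\eta^3-1012\eta^4-725\eta^5-165\eta^6\\
&\ge0.5664+5.9376\eta+200\eta^2>0 .
\end{align*}

\emph{Case 3: $1/2<x<1$.} Here $\varepsilon+\xi=1/2$ and $Y\le\xi^4/4.7$. From \eqref{theta} we get $\theta x\ge x+0.1$, using the second bound for $x\le2/3$ and the first for $x\ge2/3$. Since $(x+0.1)/(1+x)\le0.8x$, equation \eqref{common} gives $L\ge0.068x$. Hence
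\begin{equation}\label{L3}
L-0.01x^2\ge0.0315+0.053\varepsilon .
\end{equation}
We have $W\le\sigma_0^2$ and $1-\rho^2=\xi(1+x-Y/\xi)\ge\xi(1.47+\varepsilon)$. So \eqref{common} and \eqref{tangent} give
\[
J\ge(1.47+\varepsilon)(1.89-2.4\varepsilon^2)\ge2.77-\varepsilon/2 .
\]
Moreover $1+\rho^2-\theta x\le0.665+\varepsilon^2$, $0\le\kappa\le1$ and $2g-1\le4\varepsilon/\xi$. In fact $\kappa\le2/9$, because $\theta\le3/2$ and $x/(1+x)^3\le4/27$. Together these give
\[
\Lambda+0.01\le\frac{1.28}{\xi^2}-3.09+\varepsilon\Bigl(\frac{2\varepsilon}{\xi^2}+\frac1\xi+\frac12\Bigr).
\]
The right side is positive. Therefore
\[
(\Lambda+0.01)Y\le\frac{1.28\xi^2-3.09\xi^4}{4.7}+\varepsilon\,\frac{\xi^2(1-\xi)+\xi^4/2}{4.7}\le0.029+0.034\varepsilon .
\]
In the last step the first numerator is at most $1.28^2/12.36$ and the second is at most $5/32$. Comparison with \eqref{L3} proves \eqref{goal}, and with it the lemma. \qed

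\section{Modeling and Classification}

The bound planar motions of three equal masses fall into three classes. The first is proportionate at all times, the second only from some time on, and the third returns to $\chi\ge2$ until the end of its existence. We denote the maximal time interval by $(t_-,t_+)$. At a finite endpoint $r_{\min}\to0$ \cite{SM}. For a motion that is proportionate near that endpoint, this means triple collision.

\subsection{Long term proportionate systems}

\begin{theorem}\label{rigid}
A bound planar solution of the equal mass three body problem with $\chi<2$ on all of $(t_-,t_+)$ is a Lagrange solution.
\end{theorem}

\begin{proof}
The integral $\int|a|^{-2}dt$ diverges at both endpoints. At an infinite endpoint this follows from $|a|<3$. At a finite endpoint $t_*$ we have $a\to0$, and \eqref{size} shows that $|a|^{3/2}$ is Lipschitz. Hence $|a|\le C|t-t_*|^{2/3}$, and the integral again diverges.

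By Proposition~\ref{mono}, $\dot F\ge F^2/(64|a|^2)$. Suppose $F>0$ at some time. Then $F>0$ afterwards, and
\[
\frac{d}{dt}\frac1F\le-\frac1{64|a|^2}.
\]
This makes $1/F$ negative before $t_+$, a contradiction. The same argument in backward time excludes $F<0$. So $F\equiv0$, whence $\Phi=0$ almost everywhere and $b\equiv0$. Equation \eqref{ab} now reads $\ddot a=-a/|a|^3$.
\end{proof}

Euler's elliptic solutions show that the theorem fails if $\chi<2$ is weakened to $\chi\le2$.

A collision-free solution that is periodic, or periodic up to a rotation, has negative energy by the virial theorem. So every such planar equal mass orbit other than Lagrange's has an instant at which one distance is at least twice another. This applies to families not yet discovered, whatever their angular momentum. The theorem also shows that any orbit homoclinic to a Lagrange solution must reach $\chi=2$.

\subsection{Quasi-stable systems}
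The next result bounds the duration of a proportionate phase. Recall that $E=-1/6$ in our units and that $\delta$ is the deviation \eqref{dev}.

\begin{theorem}\label{life}
If $\chi<2$ on $(t_0-T,t_0+T)$ and $\delta(t_0)>0$, then
\begin{equation}\label{T}
T\le1+1000\,\log\Bigl(1+\frac{8100}{\delta(t_0)^2}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
We may take $t_0=0$ and $T>1$. If $F(1)>0$, then $F>0$ on $[1,T)$. By Proposition~\ref{mono}, the positive function $\log(1+1/F)$ has derivative at most $-1/1000$ there. So, whatever the sign of $F(1)$,
\[
F(1)\le\gamma:=\frac1{e^{(T-1)/1000}-1}.
\]
In backward time we get $F(-1)\ge-\gamma$. Hence $\int_{-1}^1\Phi\,dt\le2\gamma$.

For $|t|\le1$ we have $|b(0)|^2\le|b(t)|^2+\int_{-1}^1(|b|^2+|\dot b|^2)$. Averaging over $t$ and using \eqref{main},
\[
\delta(0)^2\le\int_{-1}^1\Bigl(\frac32|b|^2+|\dot b|^2\Bigr)dt\le4050\int_{-1}^1\Phi\,dt\le8100\,\gamma .
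\]
This is \eqref{T}.
\end{proof}

The bound is independent of the angular momentum, so it holds uniformly for orbits passing arbitrarily near triple collision. We have not optimised its constants, but the logarithmic order is exact. By Gronwall's inequality, a solution starting within $O(\delta)$ of the circular Lagrange solution in phase space stays proportionate for a time at least $C^{-1}\log(1/\delta)$ in both directions, when $\delta$ is small.

\begin{theorem}\label{asym}
Suppose that a bound planar equal mass solution has $\chi<2$ on $(t_1,t_+)$ for some $t_1$. If $c=0$, it ends in triple collision in finite time. If $c\ne0$, then $t_+=\infty$, and its positions and velocities converge exponentially to those of a single circular or elliptic Lagrange solution.
\end{theorem}

\begin{proof}
If $c=0$, statement (M) excludes $t_+=\infty$, so the solution ends in triple collision.

Let $c\neq0$. By \eqref{size} and Lemma~\ref{shape}, the solution stays in a compact collision-free part of phase space. Thus $t_+=\infty$. Theorem~\ref{life} with $t_0=t$ and $T=t-t_1$ shows that $b$ decays exponentially. Since $\ddot b$ is bounded, $\dot b$ decays exponentially too, by interpolation.

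By \eqref{ab}, $\ddot a=-a/|a|^3+O(|b|)$. By \eqref{integrals}, the Kepler energy and angular momentum of $X=(a,\dot a)$ tend to $-1/2$ and $3c$. Let $K$ be the compact set of Kepler states whose energy and angular momentum lie in small closed intervals centred at these values. The Kepler flow $\varphi_t$ preserves $K$. It is periodic there, with a period that depends smoothly on the energy. Hence $\|D\varphi_t\|\le C(1+|t|)$ on $K$.

For large $t$, the curve $Z(t)=\varphi_{-t}(X(t))$ therefore satisfies $|\dot Z|\le C(1+t)|b|$. It converges exponentially to an interior point $Z_\infty$ of $K$. Finally,
\[
|X(t)-\varphi_t(Z_\infty)|\le C(1+t)\,|Z(t)-Z_\infty|
\]
for large $t$. The Kepler orbit $\varphi_t(Z_\infty)$, together with $b=0$, is the required Lagrange solution.
\end{proof}

The second class is not empty, because the Lagrange solutions have stable manifolds \cite{HLS}. By Theorem~\ref{rigid}, each of its members had $\chi\ge2$ at some earlier time.

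\subsection{The remaining systems}

\begin{theorem}\label{ae}
For Lebesgue almost every bound planar initial state of three equal masses, there are times $t_n\to t_+$ with $\chi(t_n)\ge2$.
\end{theorem}

\begin{proof}
We work in the centre of mass phase space and do not normalise the energy. Let $\Sigma_n$ be the set of states with $-n\le E\le-1/n$ and $|c|\ge1/n$ which are proportionate for all $t\in[0,t_+)$. By \eqref{size} after rescaling, $\Sigma_n$ lies in a compact collision-free set $K_n$, and its solutions have $t_+=\infty$.

By Theorem~\ref{life}, the image of $\Sigma_n$ at time $t$ lies in $K_n\cap\{\delta\le\delta_n(t)\}$, where $\delta_n(t)\to0$. The volume of this set tends to zero. The flow preserves volume, so $\Sigma_n$ has measure zero. An exceptional state either has $c=0$ or enters some $\Sigma_n$ at an integer time. The exceptional states therefore lie in a countable union of null sets.
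\end{proof}

The third class contains both regular and irregular motions. For example, the figure eight \cite{CM} and the periodic orbits of \v Suvakov and Dmitra\v sinovi\'c \cite{SD} belong to it. We do not claim that reaching $\chi=2$ leads to the ejection of a body.

\subsection{Unequal masses}\label{unequal}
Exact equality of the masses is not needed.

\begin{theorem}\label{masses}
Let $\lambda=\max_{i,j}m_i/m_j\le1+1/3000$. Then Theorems~\ref{rigid}--\ref{ae} remain true, with different numerical constants in \eqref{T}.
\end{theorem}

\begin{proof}
Keep the definitions of $a$, $b$ and $F$. Put $\mu=\avg{\omega^{-k}m_k}$ and $R=\avg{\omega^kr_k^{-3}}$. By \eqref{sides}, the right sides of \eqref{ab} gain the terms $\mu\Gamma$ and $\bar\mu\Gamma$ respectively, where
\[
\Gamma=\sum_j\frac{z_j}{r_j^3}=3(aR+b\bar R).
\]
Hence $\dot M$ gains the term $3\bar\mu(|a|^2-|b|^2)R$.

For real numbers $f_k$ one has $|\avg{\omega^kf_k}|\le(\max f_k-\min f_k)/3$. In particular $|\mu|\le(\lambda-1)/9$. By Lemma~\ref{shape} and convexity, the chord of $v^{-3/2}$ over $[s_{\min}^2,s_{\max}^2]$ is no steeper than the chord over $[1/3,1]$, whose slope is less than $6.3$ in absolute value. Since $s_{\max}^2-s_{\min}^2\le2\sqrt3\,\rho$, we get $|a|^3|R|\le7.3\rho$. Also $(1-\rho^2)\sum_kg(x_k)\le2\rho$. So the new force terms change $|a|\dot F$ by at most
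\[
3|\mu|\,(7.3\rho)\bigl(\rho(1+\rho)+2\rho\bigr)\le10(\lambda-1)\rho^2 .
\]

The energy is now
\[
E=\sum_k\frac{m_0m_1m_2}{m_k}\Bigl(\frac{|\dot z_k|^2}2-\frac1{r_k}\Bigr).
\]
Thus $E<0$ gives $|\dot a|^2+|\dot b|^2<2\lambda V/|a|$ and $|a|\le C/|E|$. The extra factor $\lambda$ matters in \eqref{Fdot} only if some $x_k>1/5$. In that case $\rho^2>1/25$, and by \eqref{Y} the additional loss in $|a|\dot F$ is at most $(\lambda-1)/6\le5(\lambda-1)\rho^2$.

The total loss is at most $15(\lambda-1)\rho^2\le\rho^2/200$. So $\dot F\ge\Phi$ holds with $200$ in place of $100$ in the definition of $\Phi$. The bounds \eqref{size} and \eqref{main} follow as before, with other constants. Finally $\Gamma=O(|b|)$ on compact collision-free sets, so the limiting equation for $a$ is still Kepler's. The four proofs now apply unchanged.
\end{proof}

If two of the masses are equal, Euler's solution with the third body in the middle has $\chi\equiv2$. The threshold is then still optimal.

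\section{Conclusion}

For three equal masses in the plane, no bound motion other than Lagrange's stays below the side ratio of Euler's solution throughout its existence. For a motion that exists for all future time, $\limsup_{t\to\infty}\chi$ is either $1$ or at least $2$, and both values occur. The break-up of the equilateral triangle seen in the simulations of \cite{VV} is thus the rule in the whole region $\chi<2$, at every angular momentum.

Some restrictions are unavoidable. In space, a family of non-planar relative periodic orbits bifurcates from the equal mass Lagrange solution \cite{CF}. For masses satisfying Routh's stability condition, and away from resonances, Lyapunov's centre theorem gives non-equilateral relative periodic orbits arbitrarily near the circular solution. The range of masses in Theorem~\ref{masses} is narrow and has not been optimised. We leave open the largest such range, and also whether, for equal masses and $c\ne0$, the conclusion $\chi\ge2$ can be strengthened to an eclipse.

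\end{document}
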